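\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Representations of dimension at most $3g-3$]{An elementary classification of mapping class group representations of dimension at most $3g-3$}
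\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaufmann, Salter, Zhang and Zhong classified the complex representations of dimension at most $3g-3$ of the mapping class group of a genus $g$ surface with at most one puncture or boundary component. We give a short proof of their theorem, by linear algebra applied to the Humphries generators and the braid, chain and lantern relations. It uses no Torelli group, superrigidity or group cohomology, and it assumes no earlier classification.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\ge 3$, and let $S$ be the closed surface $\Sigma_g$, the once-punctured surface $\Sigma_{g,*}$, or the surface $\Sigma_{g,1}$ with one boundary component. The mapping class group $\Mod(S)$ acts on the $2g$-dimensional space
\[
H=H_1(S;\C).
\]
If $S$ is not closed, it also acts on the $(2g+1)$-dimensional space
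\[
\tH=H_1(UTS;\C),
\]
where $UTS$ is the unit tangent bundle, and on the dual $\tH^*$. Our purpose is to give a simple proof of the following result.

\begin{maintheorem}[Kaufmann--Salter--Zhang--Zhong \cite{KSZZ}]\label{thm:main}
Let $g\ge3$. Every nontrivial complex representation of $\Mod(S)$ of dimension at most $3g-3$ is isomorphic to the direct sum of a trivial representation and one of
\[
H,\qquad \tH,\qquad \tH^*.
\]
For closed $S$, the nontrivial summand is $H$.
\end{maintheorem}

Dimensions below $2g$ had been treated by Franks--Handel \cite{FH} and Korkmaz \cite{Ko}, dimension $2g$ by Korkmaz \cite{Ko}, and dimension $2g+1$ (for $g\ge7$) by Kasahara \cite{Ka}. We assume none of these results.

\para{Idea of proof} There are two steps. The first is to show that
\begin{equation}\label{eq:key}
(T_a-1)(T_c-1)=0
\end{equation}
whenever the disjoint curves $a,c$ have connected complement. By induction on the genus, the representation is too small to contain two nontrivial pieces for a subsurface of genus $g-1$ disjoint from $a$. Hence $T_a$ is a scalar on the span of the displacements made by that subsurface (Lemma \ref{lem:scalar}). Exchanging $a$ and $c$ shows that the scalar is $1$.

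The second step solves \eqref{eq:key}. The braid relation shows that each twist is a transvection, modeled on its action on $\tH$, plus a fixed error term $X$ (Lemma \ref{lem:form}). There are then two obstructions to the theorem: $X$ itself, and an operator $Q(z)$ attached to the fiber of $UTS$. The lantern relation makes $X$ a negative multiple of $Q(z)$, and the chain relation makes it a positive multiple. So both vanish (Lemma \ref{lem:sign}), and the direct sum decomposition can be read off.

The induction starts in genus three, where Theorem \ref{thm:main} is a case of Korkmaz's theorem. Section \ref{sec:three} proves this case from the same lemmas. A reader who grants Korkmaz's theorem, as the earlier proofs do, can skip that section.

\para{Comparison with other proofs} The proof in \cite{KSZZ} uses Johnson's generators for the Torelli group and the Johnson kernel, superrigidity and the congruence subgroup property for $\Sp(2g,\mathbb Z)$, and cohomology computations of Morita, Kawazumi--Morita and Kawazumi--Souli\'e. Brevidelli \cite{B2} extends the classification to dimension $4g-4$ for $g\ge4$. He shows that relations of the form \eqref{eq:key} kill the Chillingworth subgroup, and then applies a criterion from \cite{KSZZ}. He also determines the quotient of the group algebra by these relations. Kim and Wan \cite{KW} establish \eqref{eq:key} in a range quadratic in $g$, starting from Korkmaz's theorem, and combine it with Brevidelli's results. These two papers reach larger dimensions than we do. Our gain is that the entire argument rests on the standard facts of Section \ref{sec:background}.

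\para{Sources of the ideas} Induction on the genus through the eigenspaces of a twist comes from \cite{FH,Ko}. The relation \eqref{eq:key} was isolated by Brevidelli \cite{B1,B2}, and \cite{B1} also bounds dimensions by means of vanishing products. Normalizing transvections along a chain is done in \cite[Section 6]{KSZZ}. Equivariant maps out of $\tH$ are constructed in \cite[Lemma 2.6]{KW}, and \cite[Proposition 2.3]{KW} uses finiteness of the abelianization of subsurface groups much as we use perfectness. Comparing the lantern and chain relations is a familiar way to detect central extensions of $\Mod(S)$; see Gervais \cite{Ge}. As far as we know, the new points are the derivation of \eqref{eq:key} in Section \ref{sec:criterion}, and the use of $X$ and the sign argument in Section \ref{sec:typeone}.

\section{A review of standard facts}\label{sec:background}

Until Section \ref{sec:proof} we take $S=\Sigma_{g,1}$ with $g\ge2$, and we write $G=\Mod(S)$. Modules are complex and finite-dimensional, and a mapping class and its operator are denoted by the same symbol. A \emph{curve} is a nonseparating simple closed curve. A \emph{cut pair} is a pair of disjoint curves with connected complement, or equivalently with linearly independent homology classes.

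\subsection{Dehn twists}
The facts quoted here are in \cite[Chapters 1, 3, 4 and 5]{FM}. We have $fT_cf^{-1}=T_{f(c)}$. Twists about disjoint curves commute, and $T_aT_bT_a=T_bT_aT_b$ if $a,b$ meet once. By the change of coordinates principle, $G$ is transitive on curves, on ordered cut pairs, on ordered pairs of curves meeting once, and on triples $(a;c,d)$ in which $c,d$ meet once and $a$ is disjoint from both.

Fix a chain $c_1,\dots,c_{2g+1}$ in $S$. Consecutive curves meet once, and any other two form a cut pair. Let $c_0$ be the Humphries curve. It meets $c_4$ once, forms a cut pair with each other $c_i$ for $1\le i\le 2g$, and bounds a pair of pants together with $c_1$ and $c_3$. Write $T_i=T_{c_i}$. Humphries' theorem says that $T_0,\dots,T_{2g}$ generate $G$. The intersection graph of $c_0,\dots,c_{2g}$ is a tree.

For $g\ge 3$ we use two relations of the form
\begin{equation}\label{eq:rel}
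T_{d_1}\cdots T_{d_k}=(T_{e_1}T_{e_2}T_{e_3})^m .
\end{equation}
\begin{itemize}
\item The \emph{lantern relation} has $(k,m)=(4,1)$. The $d_i$ bound a four-holed sphere $L$, which we choose with connected complement, and $e_j\subset L$ bounds a pair of pants together with $d_j$ and $d_4$. No two of the seven homology classes are proportional.
\item The \emph{chain relation} has $(k,m)=(2,4)$. Here $e_j=c_j$, and $d_1,d_2$ bound a regular neighborhood of $c_1\cup c_2\cup c_3$.
\end{itemize}
In both cases the $d_i$ bound a subsurface of Euler characteristic $-2$, the classes $[e_1],[e_2],[e_3]$ are linearly independent, and each $[d_i]$ is a rational combination of them.

\begin{lemma}[cf.\ \cite{KM}]\label{lem:collapse}
\leavevmode
\begin{enumerate}
\item If a homomorphism from $G$ sends $T_a,T_b$ to commuting elements, for some curves $a,b$ meeting once, then its image is cyclic.
\item The commutator subgroup $G'$ is perfect, and $G'=G$ for $g\ge3$.
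\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the braid relation, $T_a$ and $T_b$ have the same image. By conjugation this holds for all pairs meeting once, so all the generators have the same image.

(2) All $T_c$ have the same class in $G/G'$. For $g\ge3$ the lantern relation shows that this class is trivial, so $G'=G$. For any $g\ge2$, the elements $T_1T_4^{-1}$ and $T_2T_4^{-1}$ lie in $G'$, so they commute modulo $G''$. Since $T_4$ commutes with $T_1$ and $T_2$, these two commute modulo $G''$. By (1), $G/G''$ is cyclic, so $G'=G''$.
\end{proof}

Call a module \emph{abelian} if $G'$ acts trivially on it. For $g\ge3$, abelian modules are trivial. On a nonabelian module, twists about curves meeting once never commute.

\subsection{The unit tangent representation}
Let $z\in\tH$ be the class of the fiber, so that $\tH/\C z=H$. We pull the intersection pairing $\pair{\cdot,\cdot}$ back to $\tH$, where its radical is $\C z$. The unit tangent vectors of an oriented curve $c$ define a class $\vec c\in\tH$ lifting $[c]$. This class depends equivariantly on $c$ and changes sign when $c$ is reversed. With the appropriate sign convention for the pairing, we have (see \cite{HJ,Tr})
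\begin{align}
T_c(x)&=x+\pair{\vec c,x}\,\vec c &&\text{for } x\in\tH,\label{eq:twist}\\
\vec d_1+\dots+\vec d_k&=\chi(F)\,z &&\text{if $d_1,\dots,d_k$ is the oriented boundary of a subsurface $F$.}\label{eq:PH}
\end{align}
To see \eqref{eq:twist}, model $T_c$ by a shear of an annulus. The shear preserves the unit vector field parallel to $c$. Move a cycle so that it lies in this section over the annulus; each crossing then acquires a copy of $\pm\vec c$. Equation \eqref{eq:PH} is the Poincar\'e--Hopf theorem.

Orient the $c_i$. The classes $[c_1],\dots,[c_{2g}]$ are a basis of $H$, and $z=\pm\vec c_0\pm\vec c_1\pm\vec c_3$ by \eqref{eq:PH}. Hence $\vec c_0,\dots,\vec c_{2g}$ is a basis of $\tH$.

\section{A relation between disjoint twists}\label{sec:criterion}

This section derives \eqref{eq:key} from information in genus $g-1$; the result is Proposition \ref{prop:typeone}. For use in Section \ref{sec:three}, we allow a scalar in the relation.

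\begin{definition}[Type $\lambda$]
Let $\lambda\in\C^\times$. A $G$-module has \emph{type $\lambda$} if the operators $M_c=T_c-\lambda$ satisfy $M_aM_c=0$ for one, and hence every, cut pair $a,c$. We abbreviate $M_{c_i}$ to $M_i$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $V$ be a nonabelian module of type $\lambda$.
\begin{enumerate}
\item If $a,b$ meet once, then $1\le\rank(M_aM_b)\le \dim V/(2g)$.
\item If $g\ge3$, then $M_a^2=(1-\lambda)M_a$ for every curve $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rank $r$ is the same for all ordered pairs meeting once. It is nonzero because $M_aM_b\ne M_bM_a$. Put $K_0=V$ and $K_i=\ker M_1\cap\dots\cap\ker M_i$. For $1\le i\le 2g$ we have $M_{i+1}V\subset K_{i-1}$, so
\[
\dim K_{i-1}-\dim K_i=\dim M_iK_{i-1}\ge\dim M_iM_{i+1}V=r.
\]
Summing over $i$ gives $\dim V\ge 2gr$.

(2) We may take $a$ to be the curve $d_1$ of the lantern. It forms a cut pair with each of the other six curves, so their twists act on $M_aV$ as $\lambda$. On this subspace the lantern relation reads $\lambda^3T_a=\lambda^3$. Thus $(T_a-1)M_a=0$, which is the claim.
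\end{proof}

Let $R\cong\Sigma_{g-1,1}$ be a regular neighborhood of $c_3\cup\dots\cup c_{2g}$, and let $\Gamma$ be the commutator subgroup of $\Mod(R)$. Since $R$ misses $c_1$, the action of $\Mod(R)$ on any $G$-module commutes with $T_1$.

\begin{lemma}\label{lem:scalar}
Let $g\ge3$, and suppose that all $\Mod(\Sigma_{g-1,1})$-modules of dimension less than $2g-2$ are abelian. Let $V$ be a nontrivial $G$-module with $\dim V<4g-4$. Then $T_1$ has an eigenvalue $\lambda$ such that
\[
(T_1-\lambda)(\gamma-1)=0\qquad\text{for all }\gamma\in\Gamma.
\]
\end{lemma}

\begin{proof}
The subspace $W=\sum_{\gamma\in\Gamma}(\gamma-1)V$ is invariant under $\Mod(R)$ and $T_1$. It is nonzero, because $T_3$ and $T_4$ do not commute on $V$.

Suppose that a $\Mod(R)$-submodule $U\subset W$ has codimension less than $2g-2$ in $W$. Then $\Gamma$ acts trivially on both $W/U$ and $V/W$, so it acts on $V/U$ through an abelian group. Since $\Gamma$ is perfect, this action is trivial. Hence $U=W$.

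Now let $\lambda$ be an eigenvalue of $T_1$ on $W$. The kernel and image of $(T_1-\lambda)|_W$ are $\Mod(R)$-submodules whose codimensions add up to $\dim W<4g-4$. By the preceding paragraph, one of them is $W$. The image is not, so the kernel is.
\end{proof}

\begin{proposition}\label{prop:typeone}
Under the hypotheses of Lemma \ref{lem:scalar}, if $g\ge4$ then $V$ has type $1$.
\end{proposition}

\begin{proof}
Here $\Gamma=\Mod(R)$, so $(T_1-\lambda)(T_3-1)=0$. Conjugating by a mapping class that exchanges $c_1$ and $c_3$ gives $(T_3-\lambda)(T_1-1)=0$. The difference of these equations is
\[
(1-\lambda)(T_3-T_1)=0.
\]
On $V$, the twist $T_4$ commutes with $T_1$ but not with $T_3$. So $T_1\neq T_3$, and $\lambda=1$.
\end{proof}

\section{Representations of type one}\label{sec:typeone}

We now solve \eqref{eq:key}, arriving at the classification in Proposition \ref{prop:classify}. Throughout the section, $g\ge3$ and $V$ is a nontrivial module of type $1$ with $\dim V<4g$. Thus $M_c=T_c-1$, and Lemma \ref{lem:count} gives
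\[
M_c^2=0,\qquad\qquad \rank(M_aM_b)=1\quad\text{if $a,b$ meet once.}
\]
For $v\in V$ and $\alpha\in V^*$, we write $v\alpha$ for the operator $u\mapsto\alpha(u)v$.

\begin{lemma}\label{lem:form}
There are equivariant linear maps $\tH\to V$, $x\mapsto v_x$, and $\tH\to V^*$, $x\mapsto\alpha_x$, and an operator $X$ on $V$, such that for all $x,y\in\tH$ and all curves $c$:
\begin{enumerate}
\item $\alpha_x(v_y)=\pair{x,y}$;
\item $X^2=0$, $\ Xv_x=0$ and $\alpha_x\circ X=0$;
\item $T_c=1+Q(\vec c\,)+X$, where $Q(x)=v_x\alpha_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the braid relation for $T_1,T_2$ and using $M_c^2=0$ gives
\[
M_1+M_1M_2M_1=M_2+M_2M_1M_2 .
\]
Call this operator $X$. For $0\le i\le 2g$ we have $M_iX=XM_i=0$: use the first expression if $i\ne2$, and the second if $i=2$. Hence $X^2=0$, and $X$ commutes with $G$. By conjugation, $X=M_a+M_aM_bM_a$ for all curves $a,b$ meeting once.

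For $0\le i\le 2g$ put $P_i=M_i-X$, so that $P_iP_j=M_iM_j$ and $XP_i=P_iX=0$. If $c_i$ meets $c_j$ once, then
\[
P_i=-M_iM_jM_i=-P_iP_jP_i\qquad\text{and}\qquad \rank(P_iP_j)=1 .
\]
So $P_i$ has rank one, say $P_i=v_i\alpha_i$, and $Xv_i=0$, $\alpha_i\circ X=0$. The display also gives $\alpha_i(v_j)\alpha_j(v_i)=-1$ when $c_i$ meets $c_j$ once. For all other $i,j$, including $i=j$, we have $P_iP_j=0$ and hence $\alpha_i(v_j)=0$.

We are free to replace $(v_i,\alpha_i)$ by $(tv_i,t^{-1}\alpha_i)$. Since the intersection graph is a tree, we can do this one vertex at a time to arrange that
\[
\alpha_i(v_j)=\pair{\vec c_i,\vec c_j}\qquad\text{for all } 0\le i,j\le 2g.
\]
Define the two linear maps on the basis of $\tH$ by $\vec c_i\mapsto v_i$ and $\vec c_i\mapsto\alpha_i$. Then (1) and (2) hold. From $T_i^{\pm1}=1\pm(v_i\alpha_i+X)$ we get
\[
T_iv_j=v_j+\pair{\vec c_i,\vec c_j}v_i,\qquad
\alpha_j\circ T_i^{-1}=\alpha_j+\pair{\vec c_i,\vec c_j}\alpha_i .
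\]
Comparison with \eqref{eq:twist} shows that both maps are equivariant. Finally, (3) holds for $c_1$, and conjugation gives it for every curve.
\end{proof}

Let $E$ be any vector space complement to $\C z$ in $\tH$. The pairing is nondegenerate on $E$, so Lemma \ref{lem:form}(1) gives a decomposition of vector spaces
\begin{equation}\label{eq:split}
V=v_E\oplus K,\qquad v_E=\{v_x: x\in E\},\qquad K=\bigcap_{x\in E}\ker\alpha_x .
\end{equation}
By Lemma \ref{lem:form}(1) and (2), the operators $X$ and $Q(z)$ vanish on $v_E$ and take values in $K$.

\begin{lemma}\label{lem:sign}
We have $X=0$ and $Q(z)=0$.
\end{lemma}

\begin{proof}
Consider either of the relations \eqref{eq:rel}, with the $d_i$ oriented as a boundary. Choose $E$ to contain $\vec e_1,\vec e_2,\vec e_3$. Each $[d_i]$ is a rational combination of the $[e_j]$, so $\vec d_i\in t_iz+E$ for a rational number $t_i$. By \eqref{eq:PH} we have $\sum t_i=-2$. Therefore
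\[
s=t_1^2+\dots+t_k^2>0 .
\]

Apply the relation to a vector $u\in K$. Each $T_{e_j}$ acts on $K$ as $1+X$, so the right side gives $u+3mXu$. The $d_i$ are disjoint, so the product of any two of the operators $X,Q(\vec d_1),\dots,Q(\vec d_k)$ is zero. The left side therefore gives
\[
u+kXu+\sum_i\alpha_{\vec d_i}(u)\,v_{\vec d_i}.
\]
Here $\alpha_{\vec d_i}(u)=t_i\alpha_z(u)$, and the $K$-component of $v_{\vec d_i}$ is $t_iv_z$. Comparing $K$-components shows that
\[
(3m-k)\,X=s\,Q(z)
\]
on $K$. Both sides vanish on $v_E$, so this is an identity on $V$.

The lantern relation has $3m-k=-1$, and the chain relation has $3m-k=10$. Thus $-X=sQ(z)$ and $10X=s'Q(z)$ for some $s,s'>0$. It follows that $(10s+s')Q(z)=0$, and both operators vanish.
\end{proof}

\begin{proposition}\label{prop:classify}
The module $V$ is the direct sum of a trivial module and one of $H$, $\tH$, $\tH^*$.
\end{proposition}

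\begin{proof}
By Lemma \ref{lem:sign}, $T_c^{\pm1}=1\pm v_{\vec c}\,\alpha_{\vec c}$ for every curve $c$, and either $\alpha_z=0$ or $v_z=0$.

Suppose that $\alpha_z=0$. Then every $\alpha_x$ vanishes on the subspace $K$ of \eqref{eq:split}, so $G$ acts trivially on $K$. Let $U$ be the image of the equivariant map $x\mapsto v_x$. Since $V=U+K$, some subspace of $K$ is a complement to $U$, and this subspace is a trivial submodule. By Lemma \ref{lem:form}(1), the kernel of $x\mapsto v_x$ lies in $\C z$. Hence $U\cong\tH$ or $U\cong H$.

If $v_z=0$, the same argument applies to $V^*$, with the roles of $v$ and $\alpha$ exchanged. So $V^*$ is the sum of a trivial module and $\tH$ or $H$. Now dualize, using $H^*\cong H$.
\end{proof}

\section{Genus three}\label{sec:three}

Proposition \ref{prop:three} below starts the induction. Both statements in this section follow from \cite{Ko}; we prove them here to keep the argument self-contained.

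\begin{lemma}\label{lem:two}
For $g=2$, every $G$-module $V$ of dimension at most $3$ is abelian.
\end{lemma}

\begin{proof}
Suppose not. Then $T_1$ commutes with the noncommuting operators $T_3$ and $T_4$. An operator whose eigenspaces are all lines has a commutative centralizer, so $T_1$ has an eigenspace of dimension at least $2$. Let $\lambda$ be its eigenvalue. Then $M_1=T_1-\lambda$ and its conjugate $M_3=T_3-\lambda$ commute and have rank at most one.

If $M_1M_3\ne0$, then $M_1$ and $M_3$ have the same image and the same kernel, so they are proportional. This is impossible, because $T_4$ commutes with $M_1$ but not with $M_3$. So $V$ has type $\lambda$, and Lemma \ref{lem:count}(1) gives $\dim V\ge4$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:three}
For $g=3$, every nontrivial $G$-module $V$ of dimension at most $6$ has type $1$.
\end{proposition}

\begin{proof}
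Assume first that $V$ is irreducible. By Lemma \ref{lem:two}, we may apply Lemma \ref{lem:scalar}. Let $\lambda$ be the eigenvalue it provides, and put $M_c=T_c-\lambda$. Taking $\gamma=T_3T_4^{-1}$ gives $M_1M_3=M_1M_4$. Changing coordinates from $(c_1;c_3,c_4)$ to $(c_4;c_1,c_2)$ gives $M_4M_1=M_4M_2$. Hence
\[
M_1M_3=M_2M_4 .
\]
The left side commutes with $T_0,T_1,T_3,T_5,T_6$, and the right side with $T_2,T_4$. This operator is not invertible, so it is zero by Schur's lemma. Thus $V$ has type $\lambda$, and $\dim V=6$ by Lemma \ref{lem:count}(1).

Suppose that $\lambda\ne1$. By Lemma \ref{lem:count}, the operators $M_c/(1-\lambda)$ are nonzero idempotents, and those of a cut pair are orthogonal. In the complement of the lantern $L$, choose a curve $e'$ that bounds a pair of pants together with $d_3$ and $d_4$. Then $[e']=\pm[e_3]$. So for $j=1,2$, any two of the six curves
\[
d_1,\ d_2,\ d_3,\ d_4,\ e',\ e_j
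\]
form a cut pair. Six nonzero orthogonal idempotents on a six-dimensional space add up to the identity. Comparing $j=1$ with $j=2$ shows that $T_{e_1}=T_{e_2}$ on $V$.

There is an arc in $L$ from $d_1$ to $d_4$ that misses $e_1$ and crosses $e_2$ once. Close it up outside $L$ to get a curve $b$. On $V$, the twist $T_b$ commutes with $T_{e_1}$ but not with $T_{e_2}$, a contradiction. Hence $\lambda=1$.

In general, $V$ has a nontrivial composition factor, since a unitriangular action of a perfect group is trivial. We have shown that this factor has dimension $6$, so $V$ is irreducible.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first treat $S=\Sigma_{g,1}$, by induction on $g$. Let $V$ be a nontrivial module with $\dim V\le 3g-3$. If $g=3$, then $V$ has type $1$ by Proposition \ref{prop:three}. If $g\ge4$, the theorem in genus $g-1$ shows that all $\Mod(\Sigma_{g-1,1})$-modules of dimension less than $2g-2$ are trivial. Since $3g-3<4g-4$, Proposition \ref{prop:typeone} shows that $V$ has type $1$. In both cases Proposition \ref{prop:classify} gives the required decomposition.

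Capping the boundary gives surjections from $\Mod(\Sigma_{g,1})$ onto $\Mod(\Sigma_{g,*})$ and $\Mod(\Sigma_g)$. The first identifies the modules $H$, $\tH$, $\tH^*$ of the two surfaces, which settles the punctured case.

For the closed case, it remains to show that $\tH$, and hence $\tH^*$, does not factor through $\Mod(\Sigma_g)$. Choose disjoint curves $a,a'\subset\Sigma_{g,1}$ that bound a pair of pants together with $\partial\Sigma_{g,1}$. They are isotopic in $\Sigma_g$. On their other side they bound a subsurface of Euler characteristic $2-2g$; orient them as its boundary. Then \eqref{eq:twist} and \eqref{eq:PH} give
\[
T_a(x)-T_{a'}(x)=\pair{\vec a,x}(\vec a+\vec a\,')=(2-2g)\pair{\vec a,x}\,z ,
\]
which is nonzero for some $x\in\tH$.
\end{proof}

\begin{remark}
For $g\ge4$ the proof works without change in all dimensions less than $4g-4$. For $g=3$ the bound $3g-3$ is sharp, because $\Sp(6,\mathbb F_2)$ has an irreducible representation of dimension $7$; see \cite{KW}.
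\end{remark}

\end{document}
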